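\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\haus{\mathcal{H}^{n-1}}
\def\leb{\mathcal{L}^{n}}
\def\pscal#1#2{\langle#1,\,#2\rangle}
\def\eps{\varepsilon}
\def\mm{\mathsf{m}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Symmetry via the distance function]{Symmetry via the distance function\\ without starshapedness:\\ rigidity, sharp stability and applications to PDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crasta and Fragal\`a showed that a bounded starshaped $C^2$ domain of $\R^n$ is a ball when
$$\varphi(y)=\int_0^{\lambda(y)}\prod_{j=1}^{n-1}[1-t\kappa_j(y)]\,dt$$
is constant on its boundary, $\kappa_j$ being the principal curvatures and $\lambda$ the cut value. We remove starshapedness, and also regularity and boundedness: an open set $\Omega$ of finite volume and perimeter satisfies $\varphi\ge|\Omega|/P(\Omega)$ almost everywhere only if it is a finite union of disjoint equal balls. Moreover, the $L^1$ deficit in this inequality controls linearly the distance from a family of equal balls, with optimal dependence on the isoperimetric ratio. If the balls are required to be disjoint, we find the optimal rate in every dimension. On the other hand, the one-point form of the criterion is false without starshapedness. As an application, we solve an overdetermined Monge-Kantorovich system on rough sets.
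\end{abstract}

\maketitle

\section{Introduction}

Alexandrov's theorem on hypersurfaces of constant mean curvature and Serrin's theorem on the overdetermined torsion problem are the two model characterizations of the ball by a boundary condition. Both have been extended to rough sets \cite{DM,FZ}. Both also admit quantitative forms, in which the domain is compared with a family of equal balls \cite{BNST,CM,JN,Po}.

In \cite{CF}, Crasta and Fragal\`a introduced a criterion of the same kind for the distance function. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^2$, with outer normal $\nu$, principal curvatures $\kappa_j$, and mean curvature $H=\frac1{n-1}\sum_j\kappa_j$. For $y\in\partial\Omega$ set
\begin{equation}\label{f:phi}
\begin{split}
\lambda(y)&:=\sup\{t\ge0:\ B_t(y-t\nu(y))\subset\Omega\},\\
\varphi(y)&:=\int_0^{\lambda(y)}\prod_{j=1}^{n-1}[1-t\kappa_j(y)]\,dt .
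\end{split}
\end{equation}
Thus $\lambda$ is the cut value, and $\varphi$ is the volume which the nearest point projection carries to the boundary per unit area. According to \cite[Theorem 1]{CF}, a \emph{starshaped} $\Omega$ is a ball if $\varphi$ is constant or, more generally, if
\begin{equation}\label{f:one}
\varphi(y_0)\ge\frac{|\Omega|}{|\partial\Omega|}\quad\text{at some maximum point $y_0$ of $H$.}
\end{equation}
The proof multiplies an upper bound for $H$ by $\pscal y{\nu(y)}$, and so needs this quantity to have a sign. The authors suggest that starshapedness may be superfluous, and we know of no later work on this question.

We answer it completely. Condition \eqref{f:one} does not characterize balls among general smooth domains (Example \ref{e:one}). The constancy of $\varphi$ does, and no smoothness is needed once the constant is identified.

Call $\Omega\subset\R^n$ \emph{admissible} if it is a nonempty open set with finite measure $|\Omega|$ and finite perimeter $P(\Omega)$. It may be unbounded or disconnected. Let $\sigma$ be the restriction of $\haus$ to the reduced boundary $\partial^*\Omega$. As explained in Section \ref{secnot}, \eqref{f:phi} makes sense $\sigma$-almost everywhere. Let $\mu$ be the image of the Lebesgue measure of $\Omega$ under the nearest point projection onto $\partial\Omega$.

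\begin{theorem}\label{t:rigid}
For an admissible set $\Omega$ the following are equivalent:
\begin{itemize}
\item[(a)] $\varphi\ge|\Omega|/P(\Omega)$ holds $\sigma$-a.e.;
\item[(b)] $\mu$ is a constant multiple of $\sigma$;
\item[(c)] $\Omega$ is a finite union of disjoint open balls of the same radius.
\end{itemize}
In particular, every bounded connected open set of class $C^2$ on whose boundary $\varphi$ is constant is a ball.
\end{theorem}

Finiteness of the volume cannot be dropped, since $\varphi$ is constant for slabs and round cylinders. For nonsmooth sets the value of the constant matters: as observed in \cite{CF}, $\varphi$ is a.e.\ constant for the union of two overlapping equal balls.

To state the quantitative form of Theorem \ref{t:rigid}, set
\begin{equation}\label{f:def}
c:=\frac{|\Omega|}{P(\Omega)},\qquad R:=nc,\qquad I:=\frac{|\Omega|}{|B_R|},\qquad
\delta:=\int(c-\varphi)_+\,d\sigma .
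\end{equation}
The number $I=P(\Omega)^n/(n^n|B_1||\Omega|^{n-1})\ge1$ is the isoperimetric ratio, and $2\delta$ is the total variation of $\mu-c\sigma$.

\begin{theorem}\label{t:stab}
For every admissible $\Omega$ there is a finite, possibly empty, set $Z\subset\R^n$ such that
\begin{equation}\label{f:stab}
\Big\|\chi_\Omega-\sum_{z\in Z}\chi_{B_R(z)}\Big\|_{L^1(\R^n)}
+\int\min\big\{R,\dist(y-R\nu(y),Z)\big\}\,d\sigma(y)\le C(n)\,I\,\delta .
\end{equation}
\end{theorem}

There is no smallness assumption and no a priori bound on the curvatures or the diameter. The linear dependence on $\delta$ and the linear dependence on $I$ are both optimal. The balls in \eqref{f:stab} may overlap slightly. If one insists on disjoint balls, the rate depends on the dimension.

\begin{theorem}\label{t:disj}
For every admissible $\Omega$ with $I\le I_0$ there is a finite, possibly empty, union $\mathcal B$ of disjoint balls of radius $R$ such that
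$$
|\Omega\triangle\mathcal B|\le C(n,I_0)\,R^n\,\Theta_n\Big(\frac\delta{R^n}\Big),\qquad
\Theta_n(s):=\begin{cases}s& n=2,\\ s\log(2+1/s)& n=3,\\ s^{2/(n-1)}& n\ge4.\end{cases}
$$
In every dimension the order of $\Theta_n$ as $s\to0$ is optimal.
\end{theorem}

The proof of Theorem \ref{t:rigid} does not use Alexandrov's theorem. It follows the scheme of Weinberger's proof of Serrin's theorem \cite{We}, which plays a Pohozaev identity against a pointwise bound for a $P$-function. Here the pointwise bound is a monotonicity property along normal rays. It comes from the inequality $\varphi H\le1/n$ of \cite{CF}, applied to all the parallel hypersurfaces. The use of the arithmetic-geometric inequality along rays is that of Heintze and Karcher and of Montiel and Ros \cite{MR}, and centers of balls are located through inner parallel sets also in \cite{JN}.

For Theorem \ref{t:stab} we show that $U=\frac12(R-d)_+^2$, where $d$ is the distance from the boundary, solves $\Delta U=n$ up to a measure controlled by $I\delta$. Comparison of $U$ with a paraboloid through a harmonic function, as in \cite{MP}, gives at first an error of order $\delta^{1/2}$. The eikonal equation then improves it to a linear one.

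The motivation in \cite{CF} was the Monge-Kantorovich system
\begin{equation}\label{f:MK}
-\dive(v\nabla u)=1,\quad v\ge0,\quad|\nabla u|\le1,\quad(1-|\nabla u|)v=0\quad\text{in }\Omega,
\end{equation}
with $u=0$ and $v$ constant on $\partial\Omega$. This is the limit as $p\to\infty$ of Serrin's problem for the $p$-Laplacian. We prove symmetry for it on all admissible sets, and for any positive continuous source $f(u)$.

Section \ref{secnot} collects the tools. Theorem \ref{t:rigid} is proved in Section \ref{secrigid}. Theorems \ref{t:stab} and \ref{t:disj} and their optimality are proved in Section \ref{secstab}. Section \ref{secMK} treats system \eqref{f:MK}.

\section{Notation and Preliminaries}\label{secnot}

Throughout, $\Omega$ is admissible, balls are open, and $\omega_n:=|B_1|$. Unless otherwise stated, $C$ denotes positive constants depending only on $n$. For $BV$ functions and sets of finite perimeter we refer to \cite{AFP}.

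Let $d(x):=\dist(x,\R^n\setminus\Omega)$. Since $|\Omega|<\infty$, we have $\omega_nd^n\le|\Omega|$, and $\{d\ge s\}$ is compact for $s>0$. Almost every $x\in\Omega$ has a unique nearest point $\pi(x)\in\partial\Omega$, and $\nabla d(x)=(x-\pi(x))/d(x)$. Thus $\mu(A)=|\pi^{-1}(A)|$. The function $|x|^2-d^2$ is convex on $\R^n$, as a supremum of affine functions. Hence $\nabla d\in BV_{\rm loc}(\Omega)$ and, in the sense of measures,
\begin{equation}\label{f:lap}
d\,\Delta d\le n-1\qquad\text{in }\Omega .
\end{equation}

Define $\lambda$ on $\partial^*\Omega$ by \eqref{f:phi}, using the measure theoretic outer normal $\nu$. If $0<t<\lambda(y)$, then $y$ is the only nearest point of $y-t\nu(y)$. To define curvatures we use the case $m=n-1$ of the structural theorem of Menne and Santilli \cite{MS}: \emph{the points of a closed set $A\subset\R^n$ which lie on the boundary of an open ball disjoint from $A$ are covered, up to an $\haus$-null set, by countably many $C^2$ hypersurfaces.}

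Consequently $\{\lambda>0\}$ contains a subset $\Gamma$ of full $\sigma$-measure which is a countable disjoint union of Borel sets $\Gamma_k$ with the following properties. Each $\Gamma_k$ lies in an oriented $C^2$ hypersurface $M_k$ and has density one in $M_k$ at all of its points, and the normal $\nu_k$ of $M_k$ equals $\nu$ on $\Gamma_k$. For $y\in\Gamma_k$ let $\kappa_j(y)$ be the eigenvalues of the differential of $\nu_k$ at $y$. Up to null sets they do not depend on the choices made. We put
$$
J_y(t):=\prod_{j=1}^{n-1}[1-t\kappa_j(y)],\qquad
G_y(t):=\int_{\min\{t,\lambda(y)\}}^{\lambda(y)}J_y(s)\,ds,\qquad\varphi(y):=G_y(0),
$$
with $G_y\equiv0$ and $\varphi(y)=0$ for $y\notin\Gamma$, and
$$E:=\{y-t\nu(y):\ y\in\Gamma,\ 0<t<\lambda(y)\}.$$
If $\Omega$ is bounded and $C^2$, we take $\Gamma=\partial\Omega$. The next lemma is essentially known; see \cite{HLW} for a general Steiner formula.

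\begin{lemma}\label{l:rays}
{\rm(i)} $\lambda\kappa_j\le1$ on $\Gamma$ for every $j$.

{\rm(ii)} For every nonnegative or integrable Borel function $h$,
\begin{equation}\label{f:chv}
\int_Eh\,dx=\int_\Gamma\int_0^{\lambda(y)}h(y-t\nu(y))\,J_y(t)\,dt\,d\sigma(y).
\end{equation}

{\rm(iii)} At a.e.\ point $y-t\nu(y)\in E$, the absolutely continuous part of $\Delta d$ has density $J_y'(t)/J_y(t)$.

{\rm(iv)} $\pi$ maps almost all of $\Omega\setminus E$ into a $\sigma$-null set. If $\Omega$ is bounded and $C^2$, then $|\Omega\setminus E|=0$.
\end{lemma}

\begin{proof}
For $y,y'\in\Gamma_k$, the point $y'$ is outside the inner tangent ball at $y$, that is, $2\lambda(y)\pscal{y-y'}{\nu(y)}\le|y-y'|^2$. Since $y$ is a density point, we can let $y'\to y$ along any principal direction. This gives (i).

The map $(y,t)\mapsto y-t\nu_k(y)$ is $C^1$ on $M_k\times\R$, with Jacobian $|J_y(t)|$. The segments forming $E$ are disjoint, so (ii) is the area formula.

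Near a pair $(y,t)$ with $y\in\Gamma_k$ and $0<t<\lambda(y)$ this map is a diffeomorphism. There $y-t\nu_k(y)\mapsto-\nu_k(y)$ defines a $C^1$ vector field with divergence $-\sum_j\kappa_j/(1-t\kappa_j)=J_y'/J_y$. It agrees a.e.\ with $\nabla d$ on the corresponding part of $E$, and countably many such parts cover $E$. The absolutely continuous part of the derivative of a $BV$ map is its approximate differential, which is a local notion \cite[Theorem 3.83, Proposition 3.73]{AFP}. This proves (iii).

Finally, if $\pi(x)=y\in\partial^*\Omega$, blowing up the inclusion $B_{d(x)}(x)\subset\Omega$ at $y$ gives $x=y-d(x)\nu(y)$, and so $d(x)\le\lambda(y)$. The points $y-\lambda(y)\nu(y)$ with $y\in\Gamma$ form a null set by the area formula. Hence almost every $x\in\Omega\setminus E$ projects into $\partial\Omega\setminus\partial^*\Omega$ or into $\{\lambda>0\}\setminus\Gamma$. These sets are $\sigma$-null, and empty in the $C^2$ case.
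\end{proof}

By (ii) and (iv), $\mu$ is the sum of $\varphi\sigma$ and of a measure of mass $|\Omega\setminus E|$ which is singular with respect to $\sigma$. Since $\int(c-\varphi)\,d\sigma=|\Omega\setminus E|$, we get
\begin{equation}\label{f:delta}
\begin{split}
\delta&=|\Omega\setminus E|+\int(\varphi-c)_+\,d\sigma,\\
2\delta&=|\Omega\setminus E|+\int|\varphi-c|\,d\sigma=|\mu-c\sigma|(\R^n).
\end{split}
\end{equation}

The next lemma is the pointwise ingredient of our proofs.

\begin{lemma}\label{l:P}
For $y\in\Gamma$ and $0<t<\lambda(y)$,
\begin{equation}\label{f:P}
nG_y(t)+tJ_y(t)\le n\varphi(y)J_y(t),
\end{equation}
with strict inequality unless $\kappa_j(y)=1/\lambda(y)$ for all $j$. Moreover $\lambda(y)\le n\varphi(y)$, and
\begin{equation}\label{f:tail}
G_y(t)\le\tfrac1n(1-t)_+^n+\big(\varphi(y)-\tfrac1n\big)_+\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
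We omit $y$. For $0\le t<\lambda$ let $v(t):=G(t)/J(t)$, and let $H_t$ be the mean of the numbers $k_j:=\kappa_j/(1-t\kappa_j)$. By Lemma \ref{l:rays}(i) we have $k_j\le1/(\lambda-t)$. The arithmetic-geometric inequality gives
$$
v(t)=\int_0^{\lambda-t}\prod_j(1-sk_j)\,ds\le\int_0^{\lambda-t}(1-sH_t)^{n-1}ds .
$$
If $H_t>0$, it follows that $nH_tv(t)\le1-(1-(\lambda-t)H_t)^n\le1$. If $H_t\le0$, then $nH_tv(t)<1$ trivially. Equality $nH_tv(t)=1$ requires $k_j=1/(\lambda-t)$, that is $\kappa_j=1/\lambda$, for all $j$. Since $J'/J=-(n-1)H_t$,
$$(nv+t)'=(n-1)(nH_tv-1)\le0 .$$
As $v(0)=\varphi$, this proves \eqref{f:P}, its equality case, and $\lambda\le r:=n\varphi$.

Now \eqref{f:P} reads $-G'/G\ge n/(r-t)$, so $G(t)\le\frac rn(1-t/r)_+^n$. For $s=t/r<1$, the derivative of the right side with respect to $r$ is $\frac1n[(1-s)^n+ns(1-s)^{n-1}]$, which lies in $[0,\frac1n]$. Comparison with $r=1$ gives \eqref{f:tail}.
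\end{proof}

The integral ingredient is an inequality of Pohozaev type.

\begin{lemma}\label{l:poh}
Let $f\ge0$ be continuous, let $F(t):=\int_0^tf$, and let $X\in C^1(\R^n;\R^n)$ be bounded and $1$-Lipschitz. Then
\begin{equation}\label{f:pohf}
-\int_\Omega f(d)\pscal{\nabla d}{X\circ\pi}\,dx\le\int_\Omega\big[nF(d)+d\,f(d)\big]dx .
\end{equation}
In particular,
\begin{equation}\label{f:poh}
c\int_\Omega\dive X\,dx\le(n+1)\int_\Omega d\,dx+2\delta\|X\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $F(d)\in W^{1,1}(\R^n)$, we have
$$-\int_\Omega f(d)\pscal{\nabla d}X\,dx=\int_\Omega F(d)\dive X\,dx\le n\int_\Omega F(d)\,dx .$$
As $|X-X\circ\pi|\le d$, \eqref{f:pohf} follows. For $f\equiv1$, the contribution of $E$ to the left side of \eqref{f:pohf} is $\int\varphi\pscal X\nu\,d\sigma$, by \eqref{f:chv}. So by \eqref{f:delta} the whole left side differs by at most $2\delta\|X\|_\infty$ from $c\int\pscal X\nu\,d\sigma=c\int_\Omega\dive X\,dx$. The divergence theorem applies, by a cutoff, because $|\Omega|$ and $P(\Omega)$ are finite.
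\end{proof}

\section{The rigidity result}\label{secrigid}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
By \eqref{f:delta}, both (a) and (b) mean that $\delta=0$, and (c) clearly implies (b). Assume $\delta=0$, and rescale so that $R=1$. Then $|\Omega\setminus E|=0$, $\varphi=1/n$ holds $\sigma$-a.e., and $P(\Omega)=n|\Omega|$.

\smallskip
\textsl{Step 1: lower bound for the integral of $d$.}
Apply \eqref{f:poh} to the fields
\begin{equation}\label{f:Xk}
X^k(x):=\big(k\arctan(x_1/k),\dots,k\arctan(x_n/k)\big)
\end{equation}
and let $k\to\infty$. We obtain $|\Omega|\le(n+1)\int_\Omega d\,dx$.

\smallskip
\textsl{Step 2: equality along almost every ray.}
We have $\int_0^{\lambda}G_y\,dt=\int_0^\lambda tJ_y\,dt$. Hence integration of \eqref{f:P} gives $(n+1)\int_0^\lambda tJ_y\,dt\le n\varphi(y)^2$, and by \eqref{f:chv}
$$(n+1)\int_\Omega d\,dx\le n\int\varphi^2\,d\sigma=|\Omega| .$$
By Step 1 equality holds. So for $\sigma$-a.e.\ $y$ all the $\kappa_j(y)$ equal $1/\lambda(y)$, and then $\lambda(y)=n\varphi(y)=1$. In particular,
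$$|\{d>1-r\}|=\int G_y(1-r)\,d\sigma=|\Omega|\,r^n\qquad\text{for }0<r<1 .$$

\smallskip
\textsl{Step 3: conclusion.}
Let $Z:=\{d\ge1\}$. For $z\in Z$ we have $B_r(z)\subset\{d>1-r\}$. Taking $r$ small, we see that $Z$ is finite and $\omega_n\#Z\le|\Omega|$. The balls $B_1(z)$, $z\in Z$, lie in $\Omega$. They cover almost all of $\Omega$, because for $\sigma$-a.e.\ $y$ the ray from $y$ has length one and ends in $Z$. Comparing volumes, we see that they are disjoint. The open set $\Omega$ lies in the interior of the union of their closures. Since $n\ge2$, this interior is the union of the open balls, and (c) follows.

\smallskip
\textsl{Step 4: the $C^2$ case.}
Here $|\Omega\setminus E|=0$, so the mean value of $\varphi$ is $c$. A constant $\varphi$ therefore satisfies (a), and a connected set as in (c) is a single ball.
\end{proof}

Starshapedness cannot be removed from the one-point criterion \eqref{f:one}, in any dimension.

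\begin{example}\label{e:one}
Fix $g\in C^\infty(\R)$ such that $g=0$ on $(-\infty,0]$, $g>0$ on $(0,2)$, $g(s)=2-s$ for $s\ge3/2$, and $\sqrt g$ is convex on $(-\infty,1]$. For large $L$ let
$$\Omega:=\{(x',x_n)\in\R^{n-1}\times\R:\ x_n^2<L^{-2}+g(|x'|-L)\}.$$
This thin plate with a thick rim is a smooth domain homeomorphic to a ball. Since $|\Omega|=O(L^{n-2})$ and $|\partial\Omega|\ge2\omega_{n-1}L^{n-1}$, we have $|\Omega|/|\partial\Omega|=O(1/L)$.

On $\{|x'|\le L+1\}$ the function $(L^{-2}+g(|x'|-L))^{1/2}$ is convex, so $H\le0$ on that part of the boundary. As $\max H>0$, every maximum point $y_0$ of $H$ has $|y_0'|\ge L+1$.

The arcs $\{(s,t):t^2=L^{-2}+g(s),\ s\ge1/2\}$ converge smoothly to a regular embedded arc as $L\to\infty$. Hence the planar profile of $\Omega$ has, at each point with $s\ge1$, an inner tangent disk of a radius $\lambda_0>0$ independent of $L$. The solid of revolution generated by such a disk contains the ball with the same center and radius. Thus $\varphi(y_0)\ge\lambda(y_0)/n\ge\lambda_0/n$. So \eqref{f:one} holds for large $L$, and indeed $\varphi(y_0)|\partial\Omega|/|\Omega|\to\infty$.
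\end{example}

\section{The stability results}\label{secstab}

Theorems \ref{t:stab} and \ref{t:disj} are scale invariant, so in their proofs we assume $R=1$. Then $c=1/n$, $V:=|\Omega|=\omega_nI\ge\omega_n$, and $P(\Omega)=nV$. We set
$$\eps:=V\delta,\qquad\theta:=\tfrac1{100},\qquad\bar d:=\min\{d,1\},\qquad U:=\tfrac12(1-\bar d)^2 .$$
Note that $\delta\le C\eps$. In $\Omega$ we have $\nabla U=-(1-\bar d)\nabla d$ and $|\nabla U|^2=2U$ a.e., and
\begin{equation}\label{f:m}
\mm:=n\leb-\Delta U=(n-\chi_{\{d<1\}})\leb+(1-\bar d)\Delta d
\end{equation}
is a locally finite measure. From \eqref{f:chv}, \eqref{f:delta} and \eqref{f:tail} we also get
\begin{equation}\label{f:level}
|\{d>t\}|\le V(1-t)_+^n+\delta\qquad\text{for }t\ge0 .
\end{equation}

The first lemma, proved by an iteration of De Giorgi type, replaces a bound on the diameter.

\begin{lemma}\label{l:dens}
There is $\eta=\eta(n)>0$ such that $|\Omega\cap B_2(a)|\le\eta$ implies $|\Omega\cap B_1(a)|\le|\mu-c\sigma|(B_2(a))$.
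\end{lemma}

\begin{proof}
Suppose that the conclusion fails. Let $B^k:=B_{1+2^{-k}}(a)$ and $V_k:=|\Omega\cap B^k|$. We show by induction that $V_k\le2^{-nk}\eta$. This gives $|\Omega\cap B_1(a)|=0$, a contradiction.

Assume the bound for $k$, and let $\pi(x)\in B^{k+1}$. If $d(x)\ge2^{-k-2}$, then $B_{d(x)}(x)$ contains a ball of radius $2^{-k-2}$ with $\pi(x)$ on its boundary. This ball lies in $\Omega\cap B^k$, which is impossible if $\eta<4^{-n}\omega_n$. Hence $d(x)<2^{-k-2}$ and $x\in B^k$. It follows that $\mu(B^{k+1})\le V_k$, and
$$c\,\sigma(B^{k+1})\le V_k+|\mu-c\sigma|(B_2(a))\le2V_k .$$
For small $\eta$, the relative isoperimetric inequality in $B^{k+1}$ now gives
$$V_{k+1}\le CV_k^{n/(n-1)}\le C\eta^{1/(n-1)}V_k\le2^{-n}V_k .$$
This completes the induction.
\end{proof}

The second lemma is the source of the linear rate.

\begin{lemma}\label{l:loc}
There is $m_0=m_0(n)\in(0,1)$ with the following property. Let $d(a)\ge1-\theta$ and $m:=|\mm|(B_{1/2}(a))\le m_0$. Let $w$ be the Newtonian potential of the restriction of $\mm$ to $B_{1/2}(a)$, so that $-\Delta w=\mm$ in this ball. Then there is $z$ with $|z-a|\le3\theta$ such that
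\begin{gather}
\int_{B_{1/4}(a)}|x-\nabla U-z|\,dx\le Cm,\label{f:loc1}\\
\big|U-\tfrac12|x-z|^2\big|\le Cm+|w|\qquad\text{a.e.\ in }B_{1/4}(a).\label{f:loc2}
\end{gather}
\end{lemma}

\begin{proof}
Let $a=0$. The Newtonian kernel and its gradient are locally integrable, so $\|w\|_{W^{1,1}(B_{1/2})}\le Cm$. Put $W:=U-w$. The function $h:=\frac12|x|^2-W$ is harmonic in $B_{1/2}$, with $L^1$ norm at most $C$. Hence $|\nabla h|\le C$, and so $|\nabla w|\le C$, in $B_{0.45}$. Since $|\nabla U|^2=2U$, the smooth function
$$Q:=\tfrac12|\nabla W|^2-W=w-\pscal{\nabla U}{\nabla w}+\tfrac12|\nabla w|^2$$
satisfies $\|Q\|_{L^1(B_{0.45})}\le Cm$. Also $\Delta Q=|D^2W|^2-n=|D^2h|^2$. Testing with a cutoff function gives $\int_{B_{0.4}}|D^2h|^2\,dx\le Cm$, and by the mean value property
\begin{equation}\label{f:half}
|D^2h|^2\le Cm\qquad\text{in }B_{0.35}.
\end{equation}

Let $z:=\nabla h(0)$. This is the average of $x-\nabla U+\nabla w$ over $B_\theta$, where $|\nabla U|\le2\theta$. So $|z|\le2\theta+Cm\le3\theta$ if $m_0$ is small. The harmonic function $g:=\frac12|x-z|^2-W$ has $\nabla g(0)=0$ and $D^2g=D^2h$. Thus $|\nabla g|^2\le Cm$ in $B_{0.35}$, by \eqref{f:half}. Substituting $W=\frac12|x-z|^2-g$ in the definition of $Q$, we find
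$$k:=\pscal{x-z}{\nabla g}-g=\tfrac12|\nabla g|^2-Q .$$
The first expression shows that $k$ is harmonic, and the second that $\|k\|_{L^1(B_{0.35})}\le Cm$. Hence $|k|+|D^2k|\le Cm$ in $B_{1/4}$. Since $k_{ij}=g_{ij}+\pscal{x-z}{\nabla g_{ij}}$ and $z\in B_{1/4}$,
$$D^2g(x)=\int_0^1D^2k\big(z+s(x-z)\big)\,ds\qquad\text{for }x\in B_{1/4}.$$
Therefore $|D^2g|\le Cm$ in $B_{1/4}$. It follows that $|\nabla g|\le Cm$ there, and then $|g|\le Cm$ by the definition of $k$. Both claims follow from $U-\frac12|x-z|^2=w-g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
\textsl{Step 1: lower bound for the integral of $\bar d$.}
Cover $\R^n$ by unit balls $B_1(a)$ whose doubles have overlap at most $C$. At most $CV$ of them satisfy $|\Omega\cap B_2(a)|>\eta$; let $T$ be their union. By Lemma \ref{l:dens} and \eqref{f:delta}, $|\Omega\setminus T|\le C\delta$.

Choose continuous functions $\zeta_i\colon\R\to[0,1]$, equal to $1$ on the projection of $T$ on the $i$-th axis, with $\int\zeta_i\le CV$. The field with components $X_i(x):=\int_0^{x_i}\zeta_i$ is $1$-Lipschitz, and $\|X\|_\infty\le CV$, $\dive X\ge n\chi_T$. So \eqref{f:poh} gives $(n+1)\int_\Omega d\,dx\ge V-C\eps$. By \eqref{f:level}, $\int_\Omega(d-\bar d)\,dx\le\delta\max d\le C\eps$. Hence
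\begin{equation}\label{f:low}
(n+1)\int_\Omega\bar d\,dx\ge V-C\eps .
\end{equation}

\smallskip
\textsl{Step 2: most rays resemble those of the unit ball.}
Let $J_*(t):=(1-t)^{n-1}$, $G_*(t):=\frac1n(1-t)^n$, and
$$e(y):=\big|\varphi(y)-\tfrac1n\big|+\int_0^1|G_y-G_*|\,dt .$$
By \eqref{f:tail}, $|G_y-G_*|\le G_*-G_y+2(\varphi-\frac1n)_+$ on $[0,1]$. Moreover
$$\int\!\!\int_0^1G_*\,dt\,d\sigma=\frac V{n+1},\qquad
\int\!\!\int_0^1G_y\,dt\,d\sigma=\int_E\bar d\,dx\ge\int_\Omega\bar d\,dx-\delta .$$
Thus \eqref{f:delta} and \eqref{f:low} give
\begin{equation}\label{f:e}
\int e\,d\sigma\le C\eps .
\end{equation}
Let $S:=\{e\le e_0\}$, where $e_0=e_0(n)$ is positive and less than $\int_{1-\theta/2}^1G_*\,dt$. For $y\in S$ we then have $y\in\Gamma$ and $\lambda(y)>1-\theta/2$. So on $[0,\frac12]$ the difference $G_y-G_*$ is a polynomial of degree at most $n$, with derivative $J_*-J_y$. All norms on such polynomials are equivalent, and therefore
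\begin{equation}\label{f:J}
\|J_y-J_*\|_{C^1([0,1])}\le Ce(y)\qquad\text{for }y\in S .
\end{equation}
Decreasing $e_0$, we may assume that for $y\in S$
\begin{equation}\label{f:J2}
J_y\le2\ \text{ on }[0,1],\qquad J_y\ge\tfrac12(\theta/2)^{n-1}\ \text{ on }[0,1-\theta/2].
\end{equation}
Let $E':=\{y-t\nu(y):y\in S,\ 0<t<\min\{\lambda(y),1\}\}$. Outside $S$ we have $1+\varphi\le Ce$. So \eqref{f:delta}, \eqref{f:level} and \eqref{f:e} yield
\begin{equation}\label{f:bad}
\sigma(\partial^*\Omega\setminus S)+|\Omega\setminus E'|\le C\eps .
\end{equation}

\smallskip
\textsl{Step 3: upper bound for the measure $\mm$.}
By \eqref{f:lap} and \eqref{f:m}, $\bar d\,\mm\le n\leb$. In particular $\mm^+$ is absolutely continuous. By Lemma \ref{l:rays}(iii), its density on $E'$ is the positive part of
$$\frac{(n-1)J_y(t)+(1-t)J_y'(t)}{J_y(t)} .$$
The numerator vanishes when $J_y$ is replaced by $J_*$, so it is at most $Ce(y)$ by \eqref{f:J}. Using \eqref{f:chv}, we get
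$$\int_\Omega\bar d\;d\mm^+\le n|\Omega\setminus E'|+C\int_Se\,d\sigma\le C\eps .$$
For $0<s<1$, the Lipschitz function $(\bar d-s)_+$ has compact support in $\Omega$, and
$$\int_\Omega(\bar d-s)_+\,d\mm=n\int_\Omega(\bar d-s)_+\,dx-\int_{\{s<d<1\}}(1-d)\,dx .$$
As $s\to0$ the right side tends to $(n+1)\int_\Omega\bar d\,dx-V$, which is at least $-C\eps$ by \eqref{f:low}. By monotone convergence the negative part of $\mm$ is controlled as well, and
\begin{equation}\label{f:mass}
\int_\Omega\bar d\;d|\mm|\le C\eps .
\end{equation}

\smallskip
\textsl{Step 4: choice of the centers.}
In the compact set $A:=\{d\ge1-\theta\}$ take a maximal family of points $a_i$ at mutual distance at least $1/4$. The balls $B_{1/4}(a_i)$ cover $A$. The balls $B_{1/2}(a_i)$ lie in $\{d>1/4\}$ and have overlap at most $C$. By \eqref{f:mass}, the numbers $m_i:=|\mm|(B_{1/2}(a_i))$ satisfy $\sum_im_i\le C\eps$. In particular, at most $C\eps$ indices have $m_i>m_0$.

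For each of the other indices Lemma \ref{l:loc} gives a point $z_i$. Let $Z$ be the set of these points; their mutual distances are at least $\frac14-6\theta>8\theta$. Summing \eqref{f:loc1}, and using $\dist(\cdot,\emptyset)=+\infty$ if needed, we obtain
$$\int_A\min\{1,\dist(x-\nabla U,Z)\}\,dx\le C\eps .$$
At a.e.\ point $x=y-t\nu(y)\in E'$ we have $x-\nabla U=y-\nu(y)$. Put $b(y):=\min\{1,\dist(y-\nu(y),Z)\}$. Restrict the last integral to $y\in S$ and $1-\theta<t<1-\theta/2$. By \eqref{f:chv}, \eqref{f:J2} and \eqref{f:bad},
$$\int b\,d\sigma\le C\eps .$$
This is the bound for the second term in \eqref{f:stab}.

\smallskip
\textsl{Step 5: conclusion.}
Let $D:=\bigcup_{z\in Z}B_1(z)$. A point $y-t\nu(y)\in E'$ with $t>b(y)$ is at distance at most $1-t+b(y)<1$ from $Z$. Hence
\begin{equation}\label{f:out}
|\Omega\setminus D|\le|\Omega\setminus E'|+2\int b\,d\sigma\le C\eps .
\end{equation}
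It remains to count the centers. The balls $B_\theta(z_i)\subset B_{1/4}(a_i)$ are disjoint, and a.e.\ in $B_\theta(z_i)$
$$(\bar d-1+\theta)_+=(\theta-|\nabla U|)_+\ge\theta-|x-z_i|-|x-\nabla U-z_i| .$$
Integrating, and using \eqref{f:loc1} and \eqref{f:level}, we find
$$
\frac{\theta^{n+1}}{n+1}\,\omega_n\#Z-C\eps\le\int_\Omega(\bar d-1+\theta)_+\,dx=\int_{1-\theta}^1|\{d>t\}|\,dt\le\frac{\theta^{n+1}}{n+1}\,V+\delta .
$$
So $\omega_n\#Z\le V+C\eps$. Together with \eqref{f:out}, this gives
$$\Big\|\chi_\Omega-\sum_{z\in Z}\chi_{B_1(z)}\Big\|_{L^1}=2|\Omega\setminus D|+\omega_n\#Z-V\le C\eps ,$$
and \eqref{f:stab} is proved.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{t:disj}]
In this proof constants may depend on $I_0$ as well. We may assume that $\delta$ is small, since otherwise $\mathcal B=\emptyset$ works. By Theorem \ref{t:rigid} we may also assume $\delta>0$. Let $Z$ be the set constructed above, so that $\#Z\le C$. Put $\rho:=\delta^{1/(n-1)}\le\theta$.

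\smallskip
\textsl{Step 1: lower bound for the distance between centers.}
Suppose that two centers are at distance $\ell<2$. Choose coordinates in which they are $z_1=0$ and $z_2=\ell e_n$, and recall that $\ell>8\theta$. Consider points $(x',t_k)$, $k=1,\dots,4$, with $|x'|<\rho$ and
$$t_1,\ \ell-t_4\in(\theta,2\theta),\qquad t_2,\ \ell-t_3\in(3\theta,4\theta).$$
Let $w_1,w_2$ be the potentials of Lemma \ref{l:loc}, and set
$$\mathcal E:=\rho^2+\delta+|w_1(x',t_1)|+|w_1(x',t_2)|+|w_2(x',t_3)|+|w_2(x',t_4)| .$$
Our points are at distance at least $\theta$ from the two centers, so we may take square roots in \eqref{f:loc2}. For almost every choice of the points, up to errors bounded by $C\mathcal E$, the value $\bar d(x',t_k)$ is $1-t_k$ for $k=1,2$ and $1-\ell+t_k$ for $k=3,4$.

The function $|x|^2-\bar d^2=\max\{|x|^2-d^2,|x|^2-1\}$ is convex. On the line $t\mapsto(x',t)$, its difference quotient is at least $2-C\mathcal E$ on $[t_1,t_2]$ and at most $2(\ell-1)+C\mathcal E$ on $[t_3,t_4]$. Hence $2-\ell\le C\mathcal E$.

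We average this inequality over $x'$ and the $t_k$. Consider a cylinder of radius $\rho$ and height $\theta$ contained in the unit ball around the pole of the Newtonian kernel. Integrating first along the axis, we see that the modulus of the kernel has average at most $CK_n(\rho)$ on it, where $K_2=1$, $K_3=\log(1/\rho)$, and $K_n=\rho^{3-n}$ for $n\ge4$. Since $m_i\le C\delta$, we conclude that
$$2-\ell\le C\big(\rho^2+\delta K_n(\rho)\big)\le C\Theta_n(\delta)=:s .$$

\smallskip
\textsl{Step 2: separation of the balls.}
Split $Z$ into the classes of the equivalence relation generated by $|z-z'|\le3$. Each class has diameter at most $C$. Dilate it about one of its points by the factor $2/(2-s)$. Every center moves by at most $Cs\le1/2$, and the new centers are at mutual distance at least $2$. The union $\mathcal B$ of the unit balls around them satisfies $|\Omega\triangle\mathcal B|\le C\delta+Cs\le C\Theta_n(\delta)$.
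\end{proof}

The following examples prove all the optimality claims.

\begin{example}[the rate $\delta$]
Take the ellipsoid with semiaxes $1+s,1,\dots,1$, with $s\to0^+$. Then $\kappa_j=1+O(s)$, and $\lambda=1+O(s)$ by Blaschke's rolling theorem and Lemma \ref{l:rays}(i). Hence $R=1+O(s)$ and $\delta=O(s)$. The first term in \eqref{f:stab} is at least $\omega_n/2$ if $\#Z\ne1$, and at least $s/C$ if $\#Z=1$. So the linear rate is optimal in Theorem \ref{t:stab}, and in Theorem \ref{t:disj} for $n=2$.
\end{example}

\begin{example}[the factor $I$]
Let $\Omega$ be the $1$-neighborhood of a segment of length $L\to\infty$. Then $\varphi=\frac1{n-1}$ on the cylindrical part and $\varphi=\frac1n$ on the two caps. Thus $c<\frac1{n-1}$ and $\delta\le C$, while $R\to\frac n{n-1}$ and $I\to\infty$. Every ball of radius $R$ has at least a fixed fraction $q=q(n)\in(0,1)$ of its volume outside $\Omega$. So the first term in \eqref{f:stab} is at least
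$$\max\big\{q|B_R|\#Z,\ |\Omega|-|B_R|\#Z\big\}\ge q|\Omega|/2\ge I\delta/C .$$
\end{example}

For the remaining cases of Theorem \ref{t:disj} we use the following observation. Suppose that, as $s\to0^+$,
\begin{equation}\label{f:two}
|p_1-p_2|=2-s,\quad R=1+o(s),\quad\|\chi_\Omega-\chi_{B_1(p_1)}-\chi_{B_1(p_2)}\|_{L^1}=o(s).
\end{equation}
Then $I\to2$, and $|\Omega\triangle\mathcal B|/s$ is bounded away from zero for all unions $\mathcal B$ of disjoint balls of radius $R$. Indeed, suppose $|\Omega\triangle\mathcal B|=o(s)$ along a sequence. By comparison of volumes, $\mathcal B$ consists of two balls. Looking away from the contact region, we see that their centers are $p_i+o(s)$. Then the two balls intersect.

\begin{example}[$n\ge4$]
Let $\Omega=B_1(p_1)\cup B_1(p_2)$ with $|p_1-p_2|=2-s$. Then $\varphi=1/n\le c$ holds $\sigma$-a.e. Up to a null set, $\Omega\setminus E$ is the double cone with vertices $p_1,p_2$ over a disk of radius at most $\sqrt s$. Hence $\delta\le Cs^{(n-1)/2}$ and $R=1+O(\delta)$. So \eqref{f:two} holds, and $\Theta_n(\delta)\le Cs$.
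\end{example}

\begin{example}[$n=3$]
Let $M$ be a large fixed constant, let $a\to0^+$, and put $b:=1+Ma$. For $\xi\in S^2$ write $t:=\xi_3$, and set
$$h(\xi):=1-at\log\frac{b+t}{b-t},\qquad\gamma(\xi):=\frac a{b^2-t^2}\le\frac1{2M}.$$
The eigenvalues of $\nabla^2_{S^2}h+h\,{\rm Id}$ are
$$r_1=1+\frac{2abt^2}{b^2-t^2},\qquad r_2=r_1-\frac{4ab^3(1-t^2)}{(b^2-t^2)^2}.$$
They satisfy $|r_j-1|\le C\gamma\le1/2$ if $M$ is large. So $h$ is the support function of a smooth open convex set $K\subset B_1$, with principal radii $r_1,r_2$. Moreover
$$r_1+r_2-2=-4ab+\frac{4ab^3(b^2-1)}{(b^2-t^2)^2}=O(a+\gamma^2),\qquad\int_{S^2}\gamma^{3/2}\,d\mathcal H^2=O(a).$$

We claim that $\lambda=1+O(\gamma^{1/2})$ at the point $y\in\partial K$ with normal $\xi$. The upper bound follows from $\lambda\le r_1$. For the lower bound, let $\xi(\tau)$ be a unit speed great circle starting at $\xi$, and let $p(\tau):=h(\xi(\tau))-\pscal y{\xi(\tau)}$. Then $\lambda$ is the infimum of $p(\alpha)/(1-\cos\alpha)$ over all such circles and all $\alpha\in(0,\pi]$. Since $p(0)=p'(0)=0$ and $p''+p\ge1-C\gamma(\xi(\tau))$,
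$$\frac{p(\alpha)}{1-\cos\alpha}\ge1-\frac C\alpha\int_0^\alpha\gamma(\xi(\tau))\,d\tau .$$
Now $\gamma(\xi)$ is comparable to $a/(a+\vartheta^2)$, where $\vartheta$ is the distance of $\xi$ from the poles. If $2\alpha\le(a+\vartheta^2)^{1/2}$, the integrand is at most $C\gamma(\xi)$. Otherwise we use that the integral of $\gamma$ over any great circle is $O(\sqrt a)$. In both cases the error is $O(\gamma^{1/2})$, and the claim follows.

Consequently
$$
\varphi=\int_0^1J_y(\tau)\,d\tau+O(\gamma^{3/2})=\frac13+\frac{2-\kappa_1-\kappa_2}6+O(\gamma^{3/2})=\frac13+O(a+\gamma^{3/2}),
$$
so that $\|\varphi-\frac13\|_{L^1(\partial K)}=O(a)$. Also $P(K)=\int_{S^2}r_1r_2=4\pi+O(a)$, and hence $|K|=\frac43\pi+O(a)$ and $|B_1\setminus K|=O(a)$.

The width of $K$ in the direction $e_3$ is $2-s$, with $s=2a\log\frac{b+1}{b-1}\sim2a\log(1/a)$. For the disjoint union $\Omega:=K\cup(K+(2-s)e_3)$ we have $\delta=O(a)$ and $R=1+O(a)$. So \eqref{f:two} holds, and $\Theta_3(\delta)\le Cs$.
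\end{example}

\section{Application to overdetermined Monge-Kantorovich systems}\label{secMK}

If $\Omega$ is a bounded $C^2$ domain, the $v$-component of a solution to \eqref{f:MK} with $u=0$ on $\partial\Omega$ is unique, continuous up to the boundary, and equal to $\varphi$ on $\partial\Omega$. This follows from \cite[Theorems 3.1 and 4.1]{CCCG}, as explained in \cite[Section 4]{CF}. By Theorem \ref{t:rigid}, $v$ is constant on $\partial\Omega$ only if $\Omega$ is a ball. This answers the symmetry question of \cite{CF} for \eqref{f:MK} on all such domains.

On a rough set we impose the boundary value of $v$ in weak form, as is done for Serrin's problem in \cite{FZ}. Let $f\colon\R\to(0,\infty)$ be continuous and let $c_0>0$. We look for a $1$-Lipschitz function $u$ on $\R^n$ vanishing outside $\Omega$, and for $v\in L^1(\Omega)$ with $v\ge0$ and $(1-|\nabla u|)v=0$ a.e., such that
\begin{equation}\label{f:weak}
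\int_\Omega v\pscal{\nabla u}{\nabla\psi}\,dx=\int_\Omega f(u)\psi\,dx-c_0\int\psi\,d\sigma\qquad\forall\,\psi\in C_c^\infty(\R^n).
\end{equation}

\begin{theorem}\label{t:MK}
On an admissible set $\Omega$, such a pair $(u,v)$ exists if and only if $\Omega$ is a finite union of disjoint balls whose common radius $r$ satisfies
\begin{equation}\label{f:r}
\int_0^rf(t)\Big(1-\frac tr\Big)^{n-1}dt=c_0 .
\end{equation}
\end{theorem}

\begin{proof}
If \eqref{f:r} holds, a solution on $B_r(0)$ is given by $u=r-|x|$ and $v=|x|^{1-n}\int_0^{|x|}f(r-s)s^{n-1}ds$. Solutions on disjoint balls can be added.

Conversely, let $(u,v)$ be a solution. By cutoff and mollification, \eqref{f:weak} holds for all bounded Lipschitz $\psi$. The choice $\psi=u$ gives $\int_\Omega v\,dx=\int_\Omega f(u)u\,dx$. Hence, for every bounded $1$-Lipschitz $\psi$,
\begin{equation}\label{f:dual}
\int_\Omega f(u)(\psi-u)\,dx\le c_0\int\psi\,d\sigma .
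\end{equation}
Take $\psi=d$. Since $u\le d$ and $f>0$, we get $u=d$.

Next let $g\in C_c^\infty(\R^n)$ and $\psi_s(x):=\min_{y\notin\Omega}\{|x-y|+sg(y)\}$. For small $|s|$ this function is $1$-Lipschitz and equals $sg$ outside $\Omega$. As $s\to0$, the quotients $(\psi_s-d)/s$ stay bounded and converge to $g(\pi(x))$ wherever the nearest point is unique. Using both signs of $s$ in \eqref{f:dual}, we obtain
$$\int_\Omega f(d)\,g\circ\pi\,dx=c_0\int g\,d\sigma .$$
By Lemma \ref{l:rays}(ii) and (iv), this means that $|\Omega\setminus E|=0$ and that $\int_0^{\lambda(y)}fJ_y\,dt=c_0$ for $\sigma$-a.e.\ $y$.

The left side of \eqref{f:pohf} is therefore $c_0\int_\Omega\dive X\,dx$. Using the fields \eqref{f:Xk}, the identity $\int_0^\lambda FJ_y\,dt=\int_0^\lambda fG_y\,dt$, and \eqref{f:P}, we get
$$
nc_0|\Omega|\le\int_\Gamma\int_0^{\lambda(y)}f(t)\big[nG_y(t)+tJ_y(t)\big]\,dt\,d\sigma\le nc_0\int\varphi\,d\sigma=nc_0|\Omega| .
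$$
By the equality case of Lemma \ref{l:P}, for $\sigma$-a.e.\ $y$ all the $\kappa_j(y)$ equal $1/\lambda(y)$. Thus $\lambda(y)$ solves \eqref{f:r}. The left side of \eqref{f:r} is strictly increasing in $r$, so $\lambda$ is $\sigma$-a.e.\ equal to a constant $r$, and $\varphi=r/n$. Since $\int\varphi\,d\sigma=|\Omega|$, we have $r/n=|\Omega|/P(\Omega)$. Theorem \ref{t:rigid} now shows that $\Omega$ is a finite union of disjoint balls of radius $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BNST} B.~Brandolini, C.~Nitsch, P.~Salani, C.~Trombetti, \emph{On the stability of the Serrin problem}, J. Differential Equations \textbf{245} (2008), 1566--1583.

\bibitem{CCCG} P.~Cannarsa, P.~Cardaliaguet, G.~Crasta, E.~Giorgieri, \emph{A boundary value problem for a PDE model in mass transfer theory: representation of solutions and applications}, Calc. Var. Partial Differential Equations \textbf{24} (2005), 431--457.

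\bibitem{CM} G.~Ciraolo, F.~Maggi, \emph{On the shape of compact hypersurfaces with almost-constant mean curvature}, Comm. Pure Appl. Math. \textbf{70} (2017), 665--716.

\bibitem{CF} G.~Crasta, I.~Fragal\`a, \emph{A new symmetry criterion based on the distance function and applications to PDE's}, J. Differential Equations \textbf{255} (2013), 2082--2099; arXiv:1207.6344.

\bibitem{DM} M.~G.~Delgadino, F.~Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE \textbf{12} (2019), 1613--1642.

\bibitem{FZ} A.~Figalli, Y.~R.-Y.~Zhang, \emph{Serrin's overdetermined problem in rough domains}, arXiv:2407.02293.

\bibitem{HLW} D.~Hug, G.~Last, W.~Weil, \emph{A local Steiner-type formula for general closed sets and applications}, Math. Z. \textbf{246} (2004), 237--272.

\bibitem{JN} V.~Julin, J.~Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, Anal. PDE \textbf{16} (2023), 679--710.

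\bibitem{MP} R.~Magnanini, G.~Poggesi, \emph{Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities}, arXiv:1708.07392.

\bibitem{MS} U.~Menne, M.~Santilli, \emph{A geometric second-order-rectifiable stratification for closed subsets of Euclidean space}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 1185--1198; arXiv:1703.09561.

\bibitem{MR} S.~Montiel, A.~Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 279--296.

\bibitem{Po} G.~Poggesi, \emph{Bubbling and quantitative stability for Alexandrov's Soap Bubble Theorem with $L^1$-type deviations}, arXiv:2405.06376.

\bibitem{We} H.~F.~Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

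\end{thebibliography}

\end{document}
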